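# A series test for Hunt's hypothesis (H) for Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a Wiener-type test for Hunt's hypothesis, in its almost-everywhere form, that applies to every Lévy process on $\mathbb R^d$. From the characteristic exponent we define explicit numbers $\eta_k$. The hypothesis fails if $\sum\eta_k<\infty$ and holds if $\sum\eta_k/(\log k)^2=\infty$. This yields a converse to the Kanda–Forst–Rao theorem with optimal exponents. We also give an exact structural characterization: the hypothesis fails if and only if some Borel function of the process is infinitesimally a uniform motion on a non-negligible set of times. As an application, Getoor's conjecture, which is false in general, is true for all real Lévy processes with monotone Lévy densities.

## 1. Introduction

Let $X$ be a Lévy process on $\mathbb R^d$ with $X_0=0$, Lévy measure $\Pi$, and $Ee^{i\langle z,X_t\rangle}=e^{-t\psi(z)}$. Write $P^x$ for the law of $x+X$, $m$ for Lebesgue measure, $P^m=\int P^x\,dx$, and $S_B=\inf\{t>0:X_t\in B\}$.

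A nearly Borel set $B$ is *thin* if $P^x(S_B=0)=0$ for all $x$. It is *polar* if $P^x(S_B<\infty)=0$ for all $x$, and *essentially polar* if $P^m(S_B<\infty)=0$. A *semipolar* set is one contained in a countable union of thin sets. Hunt's hypothesis has two forms:

- **(H)** Every semipolar set is polar.
- **(H$_m$)** Every semipolar set is essentially polar.

Clearly (H) implies (H$_m$). They are equivalent when $X$ has resolvent densities [Ha, Theorem 2.1], the usual standing assumption in the subject.

### 1.1 Previous results

Getoor conjectured that essentially all Lévy processes satisfy (H), apart from cases like uniform motion. Bertoin [Be, p. 70] describes the question of which Lévy processes satisfy (H) as the major open problem of their potential theory.

*Sufficient conditions.* Assuming densities, Kanda [K1], Forst [Fo] and Rao [R1] proved (H) when $|\operatorname{Im}\psi|\le C(1+\operatorname{Re}\psi)$. Rao [R2] replaced $C$ by $f(1+\operatorname{Re}\psi)$, for any increasing $f$ with $\int^\infty d\lambda/(\lambda f(\lambda))=\infty$. Extensions are in [HSZ] and the survey [HS].

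*Necessary conditions.* A process of bounded variation that satisfies (H) has zero drift (see [HS]). There are also equivalent forms of (H) that quantify over all compact sets [K2] or over all positive measures of finite energy [R2; HSZ, Theorem 5.1].

*Counterexamples.* Sun [S1] recently constructed a driftless subordinator with smooth densities that fails (H). In [S2] he gave further counterexamples and studied driftless subordinators whose Lévy density satisfies, near $0$,
$$cx^{-1-\alpha}\le \Pi(dx)/dx\le Cx^{-1-\alpha}\log^P(1/x),\qquad 0<\alpha<1,\ P\ge0.\tag{1.1}$$
He proved (H) for $P\le2-\alpha$ and found counterexamples for large $P$ (for $P>8$ when $\alpha=1/2$).

These results do not locate the boundary between the two behaviours. We locate it for all Lévy processes, up to a small explicit gap.

### 1.2 New results

Let $\xi$ be an exponential variable of mean one, independent of $X$. For $z\in\mathbb R^d$ and $T>0$ put
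$$\eta(z,T)=E\big|e^{i\langle z,X_{\xi/T}\rangle}-e^{i\xi}\big|=\frac8\pi\sum_{n\ge1}\frac1{4n^2-1}\operatorname{Re}\frac{\psi(nz)+inT}{T+\psi(nz)+inT}.$$
The second expression comes from the Fourier series
$$|1-e^{i\theta}|=\frac4\pi\sum_{n\ge1}\frac{|1-e^{in\theta}|^2}{4n^2-1}.\tag{1.2}$$
Thus $\eta(z,T)$ measures how far $e^{i\langle z,X_t\rangle}$ is from a uniform rotation of speed $T$. With $\inf\emptyset=\infty$, define
$$\eta_k=\inf\{\eta(z,T):z\in\mathbb R^d,\ 2^k\le T\le2^{k+1}\},$$
$$\varepsilon_k=1\wedge\inf\{2^{-k}\operatorname{Re}\psi(z):2^k\le|\operatorname{Im}\psi(z)|\le2^{k+1}\}.$$

**Theorem A.** *Let $X$ be any Lévy process on $\mathbb R^d$.*

1. *If $\sum\eta_k<\infty$, then (H$_m$) fails, and hence so does (H).*
2. *If $\sum_{k\ge2}\eta_k/(\log k)^2=\infty$, then (H$_m$) holds.*
3. *If $\sum\varepsilon_k=\infty$, then (H$_m$) holds.*

In terms of the frequency $T\approx2^k$, the gap between parts 1 and 2 is a factor $(\log\log T)^2$. We do not close it. Some gap is unavoidable: the power $2$ cannot be replaced by any power below $1$ (Section 7.1).

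Taking $T=-\operatorname{Im}\psi(z)$ and using Cauchy–Schwarz gives $\eta_k\le\sqrt{2\varepsilon_k}$. Hence we obtain a two-sided test that involves only the range of $\psi$.

**Corollary B.** *For every Lévy process,*
$$\sum\varepsilon_k=\infty\ \Longrightarrow\ (\mathrm H_m)\ \Longrightarrow\ \sum\sqrt{\varepsilon_k}=\infty .$$
*Both exponents are optimal. For each $1<p<2$ there are two real Lévy processes with smooth densities and $\varepsilon_k\asymp k^{-p}$, exactly one of which satisfies (H).*

Rao's condition gives $\varepsilon_k+2^{-k}\ge1\wedge f(2^{k+1})^{-1}$, so the first implication contains the Kanda–Forst–Rao theorem. The second is a converse. Under (H), for every $\delta>0$, the bound
$$|\operatorname{Im}\psi|\le\operatorname{Re}\psi\cdot\log^{2+\delta}|\operatorname{Im}\psi|$$
must hold throughout infinitely many dyadic ranges of $|\operatorname{Im}\psi|$.

The next result is exact. Recall that $g$ has *approximate derivative* $c$ at $t$ if, for each $\delta>0$, the set $\{s:|g(t+s)-g(t)-cs|>\delta|s|\}$ has density zero at $0$. Call a Borel function $\tau:\mathbb R^d\to\mathbb R$ a **clock** if, with positive $P^m$-measure, $t\mapsto\tau(X_t)$ has approximate derivative $1$ on a set of times of positive Lebesgue measure.

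**Theorem C.** *For every Lévy process the following are equivalent.*

1. *(H$_m$) fails.*
2. *$X$ has a clock.*
3. *For some Borel $\tau$, with positive $P^m$-measure, $t\mapsto\tau(X_t)$ has a finite nonzero approximate derivative on a set of times of positive measure.*

So uniform motion is the only obstruction, as Getoor expected, provided one allows measurable coordinates.

**Theorem D.**

1. *Let $d=1$. Suppose that near $0$, on each half-line, $\Pi$ has a density comparable to a nonincreasing function of $|x|$ (possibly zero). Then (H) fails if and only if $X$ has bounded variation and nonzero drift.*
2. *There are independent driftless subordinators $Y,Z$ with completely monotone Lévy densities such that $(Y,Z)$ fails (H), although every linear combination of $Y$ and $Z$ satisfies (H).*
3. *The subordinators of [HSZ, Section 5], left undecided there and in [HS], satisfy (H).*
4. *Every driftless subordinator satisfying (1.1) with $P<5$ satisfies (H).*

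The idea that a position can reveal the time appears in examples of Fitzsimmons [Fi] and Sun [S2, Section 1.1]. Our Fourier computations follow the energy method of Kanda, Hawkes and Rao. The last step of Section 6 is in the spirit of the Fourier treatment of invariant metrics in [ANV].

Throughout, $c$ and $C$ denote positive constants that may change from line to line.

## 2. Characters that rotate almost uniformly

**Lemma 2.1.** *There are absolute constants $c_0,C$ with the following property. Suppose $\eta(z,T)\le\eta$, where $0<\eta\le c_0$. Let $\theta(x)\in(-\pi,\pi]$ be $\langle z,x\rangle$ modulo $2\pi$. Then:*

*(i) $\operatorname{Re}\psi(z)\le C\eta T$ and $|\psi(z)+iT|\le C\sqrt\eta\,T$.*

*(ii) $E|e^{i\langle z,X_t\rangle}-e^{iTt}|\le C\eta\max(\sqrt{Tt},Tt)$ for all $t>0$.*

*(iii) $\int\min(\theta^2,\eta|\theta|)\,d\Pi\le C\eta^2T$. Consequently, for every Borel set $B$,*
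$$\int_B|\theta|\,d\Pi\le C\eta\big(T+\sqrt{T\,\Pi(B)}\big).$$

*Proof.* The real Lévy process $Y_s=\langle z,X_{s/T}\rangle-s$ has exponent $\varphi_n=(\psi(nz)+inT)/T$ at $n$. Put
$$p_n=E|1-e^{inY_\xi}|^2=\frac{2(\operatorname{Re}\varphi_n+|\varphi_n|^2)}{|1+\varphi_n|^2}.$$
By (1.2), $\sum p_n/n^2\le\pi\eta$. Also,
$$|\varphi_n|\le1\ \Rightarrow\ \operatorname{Re}\varphi_n+|\varphi_n|^2\le2p_n,\qquad\quad|\varphi_n|>1\ \Rightarrow\ p_n\ge1.\tag{2.1}$$
Let $N\le\infty$ be the first $n$ with $|\varphi_n|>1$. If $c_0<1/\pi$ then $N\ge2$, and (i) follows.

Suppose $N<\infty$. Since $\sqrt{p_n}$ is subadditive, $p_n+p_{N-n}\ge1/2$ for $0<n<N$. Hence $\pi\eta\ge(N-1)/(4N^2)$. In all cases, then, $1/N\le8\pi\eta$.

Let $s\le1$. For $n<N$,
$$E|1-e^{inY_s}|^2=2\operatorname{Re}(1-e^{-s\varphi_n})\le2s\operatorname{Re}\varphi_n+s^2|\varphi_n|^2\le4sp_n.$$
The sequence $\sqrt{|\varphi_n|}$ is subadditive [BF, 7.15]. So for $n\ge N$ we have $|\varphi_n|\le\lceil n/(N-1)\rceil^2\le9n^2/N^2$. By (1.2),
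$$E|1-e^{iY_s}|\le Cs\eta+C\sum_{n\ge N}n^{-2}\min(1,sn^2/N^2)\le C\eta\sqrt s.$$
The left side is subadditive in $s$, which gives (ii).

Finally, $T\operatorname{Re}\varphi_n\ge\int(1-\cos n\theta)\,d\Pi$ and $\sum_{n<N}n^{-2}\operatorname{Re}\varphi_n\le2\pi\eta$. Keeping only the terms with $n\le\pi/|\theta|$ shows that
$$\sum_{n<N}n^{-2}(1-\cos n\theta)\ge c\min(\theta^2/\eta,|\theta|).$$
This proves the first part of (iii). For the second, split at $|\theta|=\eta$ and use Cauchy–Schwarz. ∎

## 3. A clock produces a semipolar set

We prove 3 ⇒ 1 in Theorem C. The implication 2 ⇒ 3 is trivial.

**Step 1: a discrete, locally determined set of times.** Work on the canonical path space, with shifts $\theta_s$, and put $g(t)=\tau(X_t)$. Let $\mathcal E$ be the set of $t>0$ at which $g$ has an approximate derivative with $0<|g'(t)|\le C_1$. Choose $C_1$ so that $|\mathcal E|>0$ with positive $P^m$-measure.

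The set $\mathcal E$ is jointly measurable in time and path. For an open interval $I$, the set $\mathcal E\cap I$ is determined by the path on $I$. For $a\in\mathbb R$ and bounded open intervals $I\subset(0,\infty)$, define
$$\ell_a(I)=\liminf_{n\to\infty}n\,\big|\{t\in\mathcal E\cap I:a\le g(t)<a+1/n\}\big|,$$
$$M_a=\{t>0:\ell_a(I)>0\text{ for all }I\ni t\}.$$
Since $\ell_a$ is monotone, intervals with rational endpoints suffice here. So $M_a$ is a random closed subset of $(0,\infty)$, jointly measurable in $a$ and the path.

Fix a path. A subset $\mathcal E'\subset\mathcal E$ of full measure is a countable union of measurable sets on which $g$ is Lipschitz [Fe, 3.1.8]. The area formula [Fe, 3.2.5] and Lebesgue's differentiation theorem give, for almost every $a$ and all rational $I$,
$$\ell_a(I)=\sum_{t\in\mathcal E'\cap I,\ g(t)=a}|g'(t)|^{-1}<\infty.$$
Each term is at least $1/C_1$. So for almost every $a$ we have $M_a=\mathcal E'\cap g^{-1}(a)$, and this set is finite in every bounded interval. After excluding countably many more values of $a$, it contains no jump time of $X$. If $|\mathcal E|>0$, it is nonempty for a set of $a$ of positive measure.

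By Fubini's theorem we can fix $a$ so that $M=M_a$ has these properties:

- $P^m$-a.e., $M$ is finite in bounded intervals and $X$ is continuous at each point of $M$.
- $P^m(M\ne\emptyset)>0$.
- $M\circ\theta_s=(M-s)\cap(0,\infty)$, and $M\cap I$ is determined by the path on $I$ for each open interval $I$.

**Step 2: an excessive function.** The stopping time $S=\inf M$ satisfies $t+S\circ\theta_t\downarrow S$ as $t\downarrow0$. So $u(x)=E^xe^{-S}$ is Borel and $1$-excessive, and $u(X_t)$ is a.s. càdlàg [BG, II.2.12].

For almost every $x$ we have $S>0$, $P^x$-a.s. The martingale $E^x[e^{-S}\mid\mathcal F_t]$ equals $e^{-t}u(X_t)$ for $t<S$ and $e^{-S}$ for $t\ge S$. By the martingale representation theorem [KW], a bounded martingale of a Lévy process jumps only when the process does. Therefore $u(X_t)\to1$ as $t\uparrow S$, on $\{S<\infty\}$.

On the other hand $S\circ\theta_S>0$, so $u(X_S)<1$ by the strong Markov property. Choose $c<1$ and $r<\infty$ such that the event $\Omega_0=\{S<r,\ u(X_S)\le c\}$ has positive $P^m$-measure. Put $F=\{u\le c\}$.

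The predictable set $\{t:u(X_{t-})\ne\lim_{s\uparrow t}u(X_s)\}$ is a.s. countable. By the compensation formula it a.s. contains no jump time of $X$. Thus $u(X_{t-})$ always equals either $u(X_t)$ or $\lim_{s\uparrow t}u(X_s)$. Consequently, a.e. on $\Omega_0$,
$$X_{S-}\in F,\qquad X_{t-}\notin F\ \text{ for all }t<S\text{ close enough to }S.\tag{3.1}$$

**Step 3: time reversal.** Under $P^m$, the process $X^*_t=-X_{(r-t)-}$, $0\le t<r$, again has law $P^m$ [Be, II.1]. Because $M$ is locally determined, the successive points of the finite set $(r-M)\cap(0,r)$ are stopping times of $X^*$.

By (3.1), on $\Omega_0$ the process $X^*$ is in $-F$ at one of these times and then avoids $-F$ for a while. By the strong Markov property it is then at a point of $-F$ that is irregular for $-F$. The set of such points is semipolar [BG, II.3.3], and we have shown that it is not essentially polar. ∎

## 4. Building a clock: proof of Theorem A(1)

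Suppose $\sum\eta_k<\infty$. Choose $z_k$, $T_k\in[2^k,2^{k+1}]$ and summable numbers $\eta_k'>0$ with $\eta(z_k,T_k)\le\eta_k'$. Choose $k_0$ so that $\eta'_k\le c_0$ for $k\ge k_0$.

Let $U_k$ be independent and uniform on $[0,2\pi)$, and independent of $X$. The set
$$\Lambda_k(x)=\{s\in\mathbb R:T_ks\equiv\langle z_k,x\rangle+U_k\pmod{2\pi}\}$$
is an arithmetic progression with spacing $h_k=2\pi/T_k$. Define
$$\tau_{k_0-1}=0,\qquad\tau_k(x)=\min\{s\in\Lambda_k(x):s\ge\tau_{k-1}(x)\},\qquad\tau=\lim_k\tau_k.$$
Then $0\le\tau-\tau_k\le2\pi2^{-k}$.

Fix $x$ and $t_0>0$. For $|t|<\min(t_0,2^{-k_0})$ write $x_t=x+X_{t_0+t}$. For $k\ge k_0$ define $\delta_k\in(-h_k/2,h_k/2]$ by
$$T_k(t+\delta_k)\equiv\langle z_k,x_t-x_0\rangle\pmod{2\pi},$$
and put $\delta_{k_0-1}=-t$. For $k\ge k_0$ we have $\Lambda_k(x_t)=\Lambda_k(x_0)+t+\delta_k$. By Lemma 2.1(ii),
$$E\,T_k|\delta_k|\le C\eta_k'\,\omega(2^k|t|),\qquad\omega(s)=\max(\sqrt s,s).$$

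Call level $k$ *synchronized* if $\tau_k(x_t)=\tau_k(x_0)+t+\delta_k$. Level $k_0-1$ is synchronized. If level $k-1$ is synchronized, then so is level $k$, unless
$$V_k+\delta_k-\delta_{k-1}\notin[0,h_k),\qquad\text{where }V_k=\tau_k(x_0)-\tau_{k-1}(x_0).$$
Given $X$ and $(U_j)_{j<k}$, the variable $V_k$ is uniform on $[0,h_k)$. So this exception has conditional probability at most $|\delta_k-\delta_{k-1}|/h_k$. Since $T_k\le4T_{k-1}$, we get
$$P(\text{level }n\text{ is not synchronized})\le C2^{k_0}|t|+C\sum_{k=k_0}^n\eta_k'\,\omega(2^k|t|).$$

Fix $J\ge1$, and let $n(t)$ be the largest $n$ with $2^n|t|\le2^J$. Let $\mathcal B_J$ be the set of $t\neq0$ for which level $n(t)$ is not synchronized. Then
$$E\int_{\mathcal B_J}\frac{dt}{|t|}\le C+C\sum_k\eta_k'\int_0^{2^J}\omega(s)\frac{ds}s<\infty.$$
So $\mathcal B_J$ a.s. has density zero at $0$. For $t\notin\mathcal B_J$,
$$|\tau(x_t)-\tau(x_0)-t|\le3\pi2^{-n(t)}\le6\pi2^{-J}|t|.$$

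As $J$ is arbitrary, $\tau(x+X_\cdot)$ a.s. has approximate derivative $1$ at $t_0$. By Fubini's theorem, $\tau$ is a clock for almost every choice of $(U_k)$. By Section 3, (H$_m$) fails. ∎

## 5. A semipolar set produces a clock

Throughout Sections 5 and 6 we assume that (H$_m$) fails.

### 5.1 Counting visits

A thin set $B$ is the union of the sets $B\cap\{x:E^xe^{-S_B}\le1-1/n\}$. By approximation with compact subsets [BG, I.10], there is a compact thin set $K$ that is not essentially polar and satisfies
$$q:=\sup_{x\in K}E^xe^{-S_K}<1.$$
The successive visits $S_1<S_2<\cdots$ to $K$ satisfy $E^xe^{-S_n}\le q^{n-1}E^xe^{-S_K}$. So they exhaust all visits, and $m(K)=0$. Compact sets have finite capacity, that is, $\int E^xe^{-S_K}dx<\infty$.

Let $X'$ be an independent copy of $X$, and let $\zeta$ be an independent exponential variable of mean one. Put
$$H(x)=\{a\in(0,\zeta):X'_a-x\in K\},\qquad N(x)=\#H(x),\qquad f_T(x)=\sum_{a\in H(x)}e^{iTa}.$$
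Then $E\int N^2dx<\infty$. By setting $H(x)=\emptyset$ on a null set of $x$, we may take these functions finite and Borel.

Let $D=\{N=1\}$. Let $\tau(x)$ be the only element of $H(x)$ for $x\in D$, and let $\tau=0$ off $D$. Since $S_1<\zeta<S_2$ has positive measure, $0<E\,m(D)<\infty$. We shall show that $\tau$ is a clock, for almost every $(X',\zeta)$ with $m(D)>0$.

**Lemma 5.1.** *There is a finite measure $\nu$ on $K$ such that a.s., for all Borel $h\ge0$,*
$$\int\sum_{a>0:\,X'_a-x\in K}h(X_a'-x,a)\,dx=\int_0^\infty\!\!\int h(y,a)\,\nu(dy)\,da.$$

*Proof.* For Borel $B\subset K$ put $R_t(B)=\int\#\{a\in(0,t]:X_a'-x\in B\}\,dx$. This has finite mean. By translation invariance of $m$, the process $R_t(B)$ has stationary independent increments. It is continuous, because its jump at $t$ is $m(X'_t-B)=0$. A continuous increasing Lévy process is deterministic, so $R_t(B)=t\nu(B)$ with $\nu(B)=ER_1(B)$. Apply this to a countable generating algebra of sets $B$. ∎

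Write
$$w=1+\psi(z),\qquad A=\operatorname{Re}w,\qquad\rho=|w+iT|,\qquad\sigma(dz)=2(2\pi)^{-d}|\hat\nu(z)|^2dz.$$
With $\hat f(z)=\int e^{-i\langle z,x\rangle}f(x)\,dx$, Lemma 5.1 gives
$$|\hat f_T(z)|=|\hat\nu(z)|\,\Big|\int_0^\zeta e^{i(\langle z,X_a'\rangle-Ta)}da\Big|.$$
The last factor has second moment $2\operatorname{Re}(w+iT)^{-1}$. Hence
$$(2\pi)^{-d}E|\hat f_T(z)|^2dz=A\rho^{-2}\sigma(dz),\qquad\int A|w|^{-2}d\sigma=E\int N^2dx<\infty.\tag{5.1}$$

For $v=(y,t)\in\mathbb R^d\times\mathbb R$ define
$$\Delta^T_vf(x)=e^{-iTt}f(x+y)-f(x).$$
When $v=(X_t,t)$, the Fourier multiplier of $\Delta_v^T$ has mean square modulus
$$\kappa_t=2\operatorname{Re}\big(1-e^{-t(\psi+iT)}\big)\le\min(4,\,2t\rho,\,\bar\kappa_t),\qquad\bar\kappa_t:=2tA+\min(4,t^2\rho^2).$$
Since $\int_{\mathbb R}A\rho^{-2}dT=\pi$ and $\int_{\mathbb R}\min(4\rho^{-2},t^2)\,dT\le8t$, we have
$$\int_{\mathbb R}A\rho^{-2}\bar\kappa_t\,dT\le15\,tA.\tag{5.2}$$

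### 5.2 The derivative in measure

Fix $M\ge1$ and let $t=M/\Lambda$. The average $\Lambda^{-1}\int_0^\Lambda A\rho^{-2}\kappa_t\,dT$ is at most $15MA/\Lambda^2$, by (5.2). When $|w|\ge2\Lambda$ it is also at most $16A/|w|^2$. By (5.1) and dominated convergence,
$$\frac1\Lambda\int_0^\Lambda E\|\Delta^T_{(X_t,t)}f_T\|_2^2\,dT\le C_M\int\frac{A}{\Lambda^2+|w|^2}\,d\sigma\longrightarrow0\qquad(\Lambda\to\infty).$$

Suppose $x$ and $x+X_t$ lie in $D$ and $|\tau(x+X_t)-\tau(x)-t|\ge t/M$. Then the average of $|\Delta^T_{(X_t,t)}f_T(x)|^2$ over $T\in[0,\Lambda]$ is at least $2(1-\sin1)$. Also, $E\,m\{x\in D:x+X_t\notin D\}\to0$ by continuity of translation in $L^1$. So, with respect to the finite measure $1_D(x)\,dx\,dP$,
$$1_D(x+X_t)\to1\quad\text{and}\quad\frac{\tau(x+X_t)-\tau(x)}t\to1\quad\text{in measure as }t\downarrow0.\tag{5.3}$$

To pass from this to an approximate derivative, we show that the graph of $\tau(x+X_\cdot)$ is rectifiable.

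### 5.3 Projections of the graph

Let $\zeta'$ be another independent exponential variable of mean one. Put $g(t)=\tau(x+X_t)$ and $\mathcal E_x=\{t\in(0,\zeta'):x+X_t\in D\}$. Let $\mu_x$ be the image of Lebesgue measure on $\mathcal E_x$ under $t\mapsto(t,g(t))$. Then
$$\mu_x\le\tilde\mu_x:=\int_0^{\zeta'}\sum_{a\in H(x+X_t)}\delta_{(t,a)}\,dt.$$

Fix $\theta>0$. The image of $\tilde\mu_x$ under $(t,a)\mapsto a+\theta t$ has Fourier transform
$$T\longmapsto\int_0^{\zeta'}e^{i\theta Tt}f_T(x+X_t)\,dt.$$
By Plancherel's theorem in $x$ and (5.1), its squared modulus, integrated against $dT\,dx\,dP$, equals
$$\iint\frac{2A}{|w-i\theta T|^2}\,\frac{A}{|w+iT|^2}\,dT\,d\sigma\le2\pi\Big(1+\frac1\theta\Big)\int\frac A{|w|^2}\,d\sigma<\infty.$$
Here we used that, for each $T$, one of $|w-i\theta T|$ and $|w+iT|$ is at least $|w|$.

It follows that, $dx\,dP$-a.e., the image of $\mu_x$ under $(t,a)\mapsto a+\theta t$ is absolutely continuous for almost every $\theta>0$.

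### 5.4 Rectifiability

By (5.3) and the invariance of $m$, there is a sequence $r_n\downarrow0$ such that, $dx\,dP$-a.e. and for almost every $t\in\mathcal E_x$,
$$\frac1{r_n}\int_0^{r_n}\Big[1_{\{t+s\notin\mathcal E_x\}}+1\wedge\Big|\frac{g(t+s)-g(t)}s-1\Big|\Big]ds\longrightarrow0.\tag{5.4}$$

Fix a realization for which (5.4) and the conclusion of Section 5.3 hold. By (5.4), $\limsup_{r\downarrow0}\mu_x(B(p,2r))/r\ge1$ at $\mu_x$-almost every $p$. So $\mu_x$ is carried by a Borel set $Z$ with $\mathcal H^1(Z)<\infty$ [Ma, Theorem 6.9].

Besicovitch's projection theorem says that a purely unrectifiable planar set of finite $\mathcal H^1$-measure has null projections in almost all directions [Ma, Theorem 18.1]. By Section 5.3, the purely unrectifiable part of $Z$ is therefore $\mu_x$-null.

Every set with null projection on the $t$-axis is $\mu_x$-null. This includes all $\mathcal H^1$-null sets, so $\mu_x$ is carried by countably many $C^1$ curves. By Sard's theorem it also includes the points where these curves have vertical tangents.

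Thus, up to a null set, $\mathcal E_x$ is a countable union of measurable sets on each of which $g$ agrees with a $C^1$ function. So $g$ is approximately differentiable almost everywhere on $\mathcal E_x$, and (5.4) forces the derivative to be $1$.

Given $(X',\zeta)$, the mean of $\int|\mathcal E_x|\,dx$ is $m(D)$. Hence $\tau$ is a clock, a.s. on $\{m(D)>0\}$. **This completes the proof of Theorem C.** ∎

By the Markov property and the invariance of $m$, we also obtain the following, for almost every $(X',\zeta)$ and almost every $x\in D$:
$$s\mapsto\tau(x+X_s)\text{ a.s. has approximate right derivative }1\text{ at }0.\tag{5.5}$$

## 6. From the clock to characters: proof of Theorem A(2), (3)

We must show that $\sum\varepsilon_k<\infty$ and $\sum\eta_k/(\log k)^2<\infty$. In this section $\mathbf E$ denotes expectation over $(X,\xi)$ only.

### 6.1 Smoothing

For $T\ge1$ let
$$F_T(x)=\mathbf E\big[e^{-i\xi}f_T(x+X_{\xi/T})\big],\qquad\text{so that}\qquad\hat F_T=\frac{T}{T+\psi+iT}\,\hat f_T.$$

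We claim that for almost every $(X',\zeta)$,
$$F_T(x)-e^{iT\tau(x)}\to0\quad\text{as }T\to\infty,\text{ for almost every }x\in D.\tag{6.1}$$
With $s=\xi/T$, the modulus of the difference is at most
$$\mathbf E\big|e^{iT(\tau(x+X_s)-\tau(x)-s)}-1\big|+\mathbf E\big[(N1_{D^c}+1-1_D)(x+X_s)\big].$$
The first term tends to zero by (5.5). For the second, use the local ergodic theorem: $\mathbf Eh(x+X_{\xi/T})\to h(x)$ almost everywhere, for every $h\in L^2$. (This is clear for $h\in C_c$, and extends by the maximal inequality of [DS, VIII.7].) Applying it to $N1_{D^c}$ and $1_D$ proves (6.1).

Put
$$d_j=\int\frac A{|w|^2}\min\Big(\frac{2^j}{|w|},\frac{|w|}{2^j}\Big)\,d\sigma.$$
By (5.1), $\sum d_j<\infty$.

**Lemma 6.1.** *For all $j\ge1$ and $s>0$,*
$$\int_{2^j}^{2^{j+1}}E\big\|\Delta^T_{(X_{s/T},\,s/T)}F_T\big\|_2^2\,\frac{dT}T\le Cs\,d_j.$$

*Proof.* We have $|T+\psi+iT|\ge\max(T,\rho)$. So the expectation is at most the $\sigma$-integral of
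$$A\rho^{-2}\min(1,T^2/\rho^2)\,\kappa_{s/T}.$$
There are three cases.

- If $|w|\ge2^{j+2}$, then $\rho\ge|w|/2$, and this is at most $2sAT/\rho^3\le CsA2^j/|w|^3$.
- If $|w|\le2^{j-1}$, then $\rho\ge T/2$, and this is at most $4sA/T^2$.
- Otherwise $|w|\asymp2^j$. Using $\kappa_{s/T}\le\bar\kappa_{s2^{-j}}$ and (5.2), the $dT/T$-integral is at most $15sA4^{-j}$. ∎

Choose $T_0\in(1,2)$ independently, with density proportional to $1/T$. Put
$$T_j=2^jT_0,\qquad F_j=F_{T_j},\qquad v_k=(X_{\xi/T_k},\,\xi/T_k).$$
Abbreviate $\Delta_v^{T_j}F_j$ to $\Delta_vF_j$. By Lemma 6.1 with $s=2^{j-k}\xi$,
$$q_{j,k}:=2^{k-j}\,\mathbf E\|\Delta_{v_k}F_j\|_2^2\qquad\text{satisfies}\qquad Eq_{j,k}\le Cd_j\quad(j,k\ge1).$$

For $k\ge2$ let $J_k=\lceil2\log_2k\rceil$. Note that
$$\sup_j\sum_{k:\,k\le j\le k+J_k}J_k^{-1}<\infty.\tag{6.2}$$
It follows that the quantities
$$Q_k=\frac1{J_k}\sum_{j=k}^{k+J_k}q_{j,k}+\sum_{j=1}^k2^{(j-k)/2}q_{j,k}$$
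satisfy $E\sum Q_k<\infty$. **Fix** $(X',\zeta,T_0)$ such that $\sum Q_k<\infty$, $m(D)>0$, $N\in L^2$, and (6.1) holds. From now on constants may depend on this choice.

### 6.2 Proof of part 3

By (6.1) and Fatou's lemma, $\|F_k\|_2^2\ge m(D)/2$ for large $k$. By Plancherel's theorem there is $z_k$ with
$$\mathbf E\big|e^{i\langle z_k,X_{\xi/T_k}\rangle}-e^{i\xi}\big|^2\le Cq_{k,k}\le CQ_k.$$
By (2.1), for large $k$ the number $\varphi=(\psi(z_k)+iT_k)/T_k$ satisfies $\operatorname{Re}\varphi+|\varphi|^2\le CQ_k$. Since $Q_k\to0$ and $1<T_0<2$, eventually $|\operatorname{Im}\psi(z_k)|\in[2^k,2^{k+1}]$ and $\varepsilon_k\le CQ_k$. Thus $\sum\varepsilon_k<\infty$. ∎

### 6.3 Proof of part 2

Applying Cauchy–Schwarz to the last estimate would give only $\eta_k\le C\sqrt{Q_k}$. To avoid the square root, we use the relation $F_j\approx F_{j-1}^2$ across scales. We construct a function whose amplitude and phase are both stable in $L^1$.

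**Step 1: the amplitude.** Let $\Gamma=\{(u,u^2):|u|=1\}\subset\mathbb C^2$, and put
$$r_j=\operatorname{dist}\big((F_{j-1},F_j),\Gamma\big),\qquad b_j=\min\big(1,(20r_j-1)_+\big).$$
The set $\Gamma$ is invariant under $(u_1,u_2)\mapsto(e^{i\theta}u_1,e^{2i\theta}u_2)$. Hence, for every $v$,
$$|\Delta_v^0b_j|\le20\big(|\Delta_vF_{j-1}|+|\Delta_vF_j|\big).\tag{6.3}$$

By (6.1), $r_j\to0$ almost everywhere on $D$. So there are $k_0\ge2$ and a bounded set $D_0$ of positive measure on which $b_j=0$ for all $j>k_0$. Take a compactly supported Lipschitz function $\chi_{k_0}$ with $1_{D_0}\le\chi_{k_0}\le1$. For $j>k_0$ define
$$\chi_j=\chi_{j-1}(1-b_j^2),\qquad\lambda_j=\int\chi_{j-1}b_j^2\,dx=\int(\chi_{j-1}-\chi_j)\,dx.$$
Then $\sum\lambda_j<\infty$, and every $\chi_j$ equals $1$ on $D_0$.

For $v=(y,t)$,
$$|\Delta^0_v\chi_j(x)|\le|\Delta^0_v\chi_{j-1}(x)|+\min\big(\chi_{j-1}(x),\chi_{j-1}(x+y)\big)\,\big|b_j(x+y)^2-b_j(x)^2\big|.$$
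Factoring the difference of squares and using Cauchy–Schwarz gives
$$\|\Delta_v^0\chi_j\|_1\le\|\Delta_v^0\chi_{j-1}\|_1+2\sqrt{\lambda_j}\,\|\Delta^0_vb_j\|_2.$$
Iterate this, and use (6.3) and the bound $E(1\wedge|X_t|)\le C\sqrt t$. We obtain
$$\mathbf E\|\Delta^0_{v_k}\chi_k\|_1\le C2^{-k/2}+C\sum_{j=k_0+1}^k2^{(j-k)/2}\sqrt{\lambda_j}\,\big(\sqrt{q_{j-1,k}}+\sqrt{q_{j,k}}\big).$$
Since $\sqrt{\lambda q}\le\lambda+q$, it follows that
$$\sum_{k>k_0}\mathbf E\|\Delta^0_{v_k}\chi_k\|_1<\infty.\tag{6.4}$$

**Step 2: the phase.** Fix $k>k_0$ and write $J=J_k$. On $O=\{\chi_{k+J}>0\}$ we have $r_j<1/10$ for $k\le j\le k+J$. So on $O$ we have $|F_j|\ge9/10$, and the functions $u_j=F_j/|F_j|$ satisfy
$$u_j=u_{j-1}^2e^{i\alpha_j},\qquad|\alpha_j|\le1/2\qquad(k<j\le k+J).$$
Define on $O$
$$\Phi=u_k\exp\Big(i\sum_{j=k+1}^{k+J}2^{k-j}\alpha_j\Big).$$
This is a $2^J$-th root of $u_{k+J}$.

Let $v=(y,t)$, and suppose $x$ and $x+y$ lie in $O$. Define $\gamma_j\in(-\pi,\pi]$ by $e^{-iT_jt}u_j(x+y)=e^{i\gamma_j}u_j(x)$. Then $|\gamma_j|\le C|\Delta_vF_j(x)|$, and
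$$\alpha_j(x+y)-\alpha_j(x)=\gamma_j-2\gamma_{j-1}+2\pi l_j\qquad\text{with }l_j\in\mathbb Z.$$
Here $2\pi|l_j|\le1+\pi+2|\gamma_{j-1}|$. So $|l_j|\le1$, and $l_j\ne0$ forces $|\gamma_{j-1}|\ge1$. Thus $|l_j|\le\gamma_{j-1}^2$.

An argument of $e^{-iT_kt}\Phi(x+y)/\Phi(x)$ is
$$\gamma_k+\sum_{j=k+1}^{k+J}2^{k-j}(\gamma_j-2\gamma_{j-1}+2\pi l_j)=2^{-J}\gamma_{k+J}+2\pi\sum_{j=k+1}^{k+J}2^{k-j}l_j.$$
The linear terms have telescoped. Therefore
$$|\Delta_v^{T_k}\Phi(x)|\le\pi k^{-2}+C\sum_{j=k}^{k+J}2^{k-j}|\Delta_vF_j(x)|^2.\tag{6.5}$$

Put $G=\chi_{k+J}\Phi$ on $O$ and $G=0$ elsewhere. Then $|G|\le1$ and $\|G\|_2^2\ge m(D_0)$. Let $\Theta_k=\mathbf E\|\Delta^{T_k}_{v_k}G\|_1$. By (6.5),
$$\Theta_k\le\mathbf E\|\Delta_{v_k}^0\chi_k\|_1+2\sum_{j=k+1}^{k+J}\lambda_j+Ck^{-2}+C\sum_{j=k}^{k+J}q_{j,k}.$$
Together with (6.2), (6.4) and $\sum Q_k<\infty$, this gives
$$\sum_{k>k_0}\frac{\Theta_k}{\log k}<\infty.\tag{6.6}$$

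**Step 3: choosing a character.** Let $\pi_k$ be the probability measure proportional to $|\hat G(z)|^2dz$. The operators $1+\Delta_v^{T_k}$ form a group of isometries of $L^1$. So for $v=(y,t)$ and $n\ge1$,
$$\int\big|1-e^{in(\langle z,y\rangle-T_kt)}\big|^2\pi_k(dz)=\frac{\|\Delta_{nv}^{T_k}G\|_2^2}{\|G\|_2^2}\le\min\Big(4,\ \frac{2n\|\Delta^{T_k}_vG\|_1}{m(D_0)}\Big).$$
Take $v=v_k$, apply $\mathbf E$, and use (1.2). Splitting the sum at $n=k^2$, we get
$$\eta_k\le\int\eta(z,T_k)\,\pi_k(dz)\le C\sum_{n\ge1}\frac{\min(1,n\Theta_k)}{n^2}\le C(\Theta_k\log k+k^{-2}).$$
By (6.6), $\sum\eta_k/(\log k)^2<\infty$. **This completes the proof of Theorem A.** ∎

## 7. Sharpness and applications

### 7.1 Sharpness

The following family is a variant of the atomic example in [S2, Section 1.1].

**Proposition 7.1.** *Let $p>0$, $m_j=\lceil j^p\rceil+1$ and $M_j=m_1\cdots m_j$. Let $X$ be the driftless subordinator with $\Pi=\sum_jR_j\delta_{1/M_j}$, where $R_j=2^jm_j$. Then $X$ has smooth densities, $\varepsilon_k\asymp k^{-p}$ and $\eta_k\asymp k^{-p/2}$. So (H) holds for $p<2$ and fails for $p>2$.*

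*Proof.* If $\pi M_{j-1}<|z|\le\pi M_j$, the $j$-th atom gives $\operatorname{Re}\psi(z)\ge2^j/m_j$. Hence $\operatorname{Re}\psi(z)/\log|z|\to\infty$, and the densities are smooth.

At $z=2\pi M_{j-1}$ the atoms before $j$ contribute nothing to $\psi$. Those after $j$ contribute $O(2^j/m_j)$. So $\psi(z)=-2\pi i\,2^j+O(2^j/m_j)$, which gives $\varepsilon_{j+2}\le C/m_j$.

Since $\eta_k^2\le2\varepsilon_k$, it remains to bound $\eta_k$ from below. Let $k$ be large and $T\in[2^k,2^{k+1}]$. Suppose $\eta(z,T)\le\eta:=c_1m_k^{-1/2}$, where $c_1$ is small. Let $\theta_j\in(-\pi,\pi]$ be $z/M_j$ modulo $2\pi$. By Lemma 2.1(iii),
$$\sum_{j\le k}R_j|\theta_j|\le Cc_1T.$$

For $j>k$ we must have $|\theta_j|<\pi/m_j$. Otherwise
$$R_j\min(\theta_j^2,\eta|\theta_j|)\ge2^j\min(1/m_j,\eta),$$
which contradicts Lemma 2.1(iii) when $c_1$ is small. As $m_j\theta_j\equiv\theta_{j-1}$, it follows that $m_j\theta_j=\theta_{j-1}$. Hence $R_j|\theta_j|=(2/m_{j-1})R_{j-1}|\theta_{j-1}|$ for $j>k$.

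Summing, $|\operatorname{Im}\psi(z)|\le\sum_jR_j|\theta_j|\le Cc_1T$. For small $c_1$ this contradicts Lemma 2.1(i). ∎

Now let $X_t=t+Y_t$, where $Y$ is symmetric and pure jump, with Lévy density $x^{-2}\log^{-p}(1/|x|)$ near $0$ and $p>1$. Then $\operatorname{Im}\psi(z)=-z$, and $\operatorname{Re}\psi(z)\asymp|z|/\log^p|z|$ at infinity. So the densities are smooth and $\varepsilon_k\asymp k^{-p}$. The process has bounded variation and drift $1$, so $\tau(x)=x$ is a clock and (H) fails. Together with Proposition 7.1, **this completes the proof of Corollary B.**

Next give $Y$ the Lévy density
$$x^{-2}(\log1/|x|)^{-1}(\log\log1/|x|)^{-1-\delta}$$
near $0$, where $0<\delta<1$. Again (H) fails. Suppose $T\in[2^k,2^{k+1}]$ and $\eta(z,T)\le\eta:=c_1k^{-1}(\log k)^{-\delta}$, with $k$ large. Lemma 2.1(i) gives $|z|\asymp T$. Then Lemma 2.1(iii) gives
$$C\eta\ge\int_{\eta\le|zx|\le1}|x|\,\Pi(dx)\ge ck^{-1}(\log k)^{-\delta},$$
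which is false for small $c_1$. So $\sum\eta_k/(\log k)^{1-\delta}=\infty$. The power $2$ in Theorem A(2) therefore cannot be lowered below $1$.

### 7.2 Proof of Theorem D(1)

If $X$ has bounded variation and drift $b\ne0$, then $\tau(x)=x/b$ is a clock, so (H) fails.

Conversely, suppose (H) fails. If $X$ is a compound Poisson process plus a drift, the drift is nonzero, since otherwise every point is regular for itself. In all other cases $X$ has densities [Sa, Theorem 27.7]. So (H$_m$) fails, and $\sum\varepsilon_k<\infty$ by Theorem A(3).

Let $v$ be the Gaussian variance of $X$, and put $h(z)=vz^2+\int\min(1,z^2x^2)\,\Pi(dx)$. A nonincreasing density is a mixture of indicators $1_{(0,r)}$, and
$$\int_0^r(1-\cos zx)\,dx\ge c\int_0^r\min(1,z^2x^2)\,dx.$$
Therefore $h\le C(1+\operatorname{Re}\psi)$.

For $z\ge1$, the Lévy–Khintchine formula gives, for some constant $\gamma$,
$$|\operatorname{Im}\psi(z)+zb(z)|\le h(z),\qquad b(z)=\gamma-\int_{1/z<|x|\le1}x\,\Pi(dx).$$
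For large $k$ choose $z_k>0$ such that $|\operatorname{Im}\psi(z_k)|\in[2^k,2^{k+1}]$ and $\delta_k=2^{-k}h(z_k)$ is summable. Then $z_k\to\infty$ and $z_k|b(z_k)|\asymp2^k$.

Let $z\le z'$ be the numbers $z_k,z_{k+1}$ in increasing order. Then
$$|b(z')-b(z)|\le\frac{\Pi(|x|>1/z')}z\le\frac{h(z')}z\le C(\delta_k+\delta_{k+1})\,|b(z)|.$$
So $b(z_k)$ converges to a limit $b\ne0$, and $z_k\asymp2^k$. Thus $\sum h(z_k)/z_k<\infty$. This forces $v=0$ and $\int(1\wedge|x|)\,\Pi(dx)<\infty$. Hence $X$ has bounded variation, and its drift is $b\ne0$. ∎

### 7.3 Proof of Theorem D(2)

Let $r_n=2^{n^2}$. Consider the compound Poisson process of rate $r_n$ whose jumps are exponential with mean $r_n^{-2}$. Its exponent is
$$\psi_n(z)=\frac{-iz/r_n}{1-iz/r_n^2}.$$
Let $Y$ and $Z$ have exponents $\sum_{n\text{ odd}}\psi_n$ and $\sum_{n\text{ even}}\psi_n$.

Given a large $T$, choose $n$ with $\sqrt{r_{n-2}r_{n-1}}\le T\le\sqrt{r_{n-1}r_n}$. Evaluate the exponent $\psi$ of $(Y,Z)$ at the vector whose entry is $Tr_n$ in the coordinate containing $\psi_n$, and $0$ in the other. At this vector,
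$$|\psi+iT|\le\frac{T^2}{r_n}+\sum_{j\le n-2}r_j+Tr_n\sum_{j>n}\frac1{r_j}\le C2^{-n}T.$$
Taking $T=\frac32\,2^k$ gives $\varepsilon_k\le C2^{-\sqrt k}$. So $(Y,Z)$ fails (H), by Corollary B.

Every linear combination of $Y$ and $Z$ has bounded variation, zero drift, and a monotone Lévy density on each half-line. It satisfies (H) by part 1. ∎

### 7.4 Proof of Theorem D(3)

These are driftless subordinators with Lévy density $x^{-1-\alpha}$ on $\bigcup_j(x_j/2,x_j)$ and zero elsewhere, where $x_{j+1}/x_j\to0$. They have densities [Sa, Theorem 27.7]. Let $r_j\asymp x_j^{-\alpha}$ be the mass of the $j$-th interval.

If $|z|\le1/(8x_j)$, then
$$|\operatorname{Im}\psi(z)|\le\sum_{i<j}r_i+|z|\sum_{i\ge j}r_ix_i\le\big(\tfrac18+o(1)\big)r_j.$$
If $|z|>1/(8x_j)$, the $j$-th interval alone gives $\operatorname{Re}\psi(z)\ge cr_j$. So $\varepsilon_k\ge c$ whenever $2^k\le r_j<2^{k+1}$ and $j$ is large. Theorem A(3) applies. ∎

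### 7.5 Proof of Theorem D(4)

By (1.1), for large $|z|$,
$$c|z|^\alpha\le\operatorname{Re}\psi(z)\le|\psi(z)|\le C|z|^\alpha\log^P|z|.$$
In particular $X$ has densities. Suppose (H) fails. For large $K$ put
$$W=\lceil\log^2K\rceil,\qquad\eta=K^{-1}\log^5K,\qquad L=K^P.$$

By Theorem A(2), $\sum_{K\le k\le2K}\eta_k\le C\log^2K$. So there is a block of $W$ consecutive indices in $[K,2K]$ on which $\eta_k<\eta$. For these $k$, choose $z_k$ and $T_k\in[2^k,2^{k+1}]$ with $\eta(z_k,T_k)\le\eta$, and put $y_k=|z_k|$. By Lemma 2.1(i),
$$y_k^\alpha\le C\eta T_k,\qquad T_k\le CLy_k^\alpha.\tag{7.1}$$

Let $\theta(x)$ be $z_kx$ modulo $2\pi$, and let $\delta=W\eta^2$. Lemma 2.1(iii) gives
$$\Pi(|\theta|>\delta)\le CT_k(W\eta)^{-2}.$$
The set $\{x>1/y_k:|\theta(x)|\le\delta\}$ consists of intervals of length $2\delta/y_k$ centred at the points $2\pi n/y_k$, $n\ge1$. By (1.1) and (7.1), its $\Pi$-measure is at most
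$$CL\delta y_k^\alpha+C\le CLW\eta^3T_k+C.$$
Since $P<5$, we have $LW^3\eta^5\to0$. Hence
$$\Pi(x>1/y_k)\le CT_k(W\eta)^{-2}.\tag{7.2}$$

Let $k,k+1$ be in the block, let $y=\max(y_k,y_{k+1})$, and let $j\in\{k,k+1\}$. We have $|\operatorname{Im}\psi(z_j)|=|\int\sin(y_jx)\,\Pi(dx)|$. By (7.2) and Lemma 2.1(iii), the jumps larger than $1/y$ contribute $O(T_j/W)$ to this integral. The others contribute
$$y_j\int_0^{1/y}x\,\Pi(dx)+O(\operatorname{Re}\psi(z_j)).$$
By Lemma 2.1(i), for both values of $j$,
$$\int_0^{1/y}x\,\Pi(dx)=\frac{T_j}{y_j}\big(1+O(1/W)\big).$$

So $T_k/y_k$ varies by at most a bounded factor over the whole block. Comparing the two ends of the block in (7.1) gives $2^{(1-\alpha)W}\le CK^P$. This is false for large $K$. ∎
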